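\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\newcommand\cA{\mathcal{A}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\fS{\mathfrak{S}}
\newcommand\rH{\mathrm{H}}
\newcommand\rT{\mathrm{T}}
\newcommand\Sym{\mathrm{S}}
\newcommand\Chow{\mathrm{Chow}}
\newcommand\Higgs{\mathrm{Higgs}}
\newcommand\cHom{\mathcal{H}om}
\newcommand\cEnd{\mathcal{E}nd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title{On the spectral surfaces of Chen and Ng\^o}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

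\begin{abstract}
We give a short proof of Chen and Ng\^o's description of Hitchin fibers for
algebraic surfaces, in which the Cohen-Macaulay spectral surface is obtained
from the centralizer of a single Higgs field.
\end{abstract}

\section{Introduction}

Over a compact Riemann surface, Hitchin \cite{Hitchin} described the general
fiber of his integrable system by means of line bundles on a spectral curve.
Beauville, Narasimhan and Ramanan \cite{BNR} extended this to all integral
spectral curves by allowing torsion-free sheaves of rank one. The Hitchin map
exists in every dimension \cite{Simpson}, but from dimension two on the spectral
cover need not be flat, and its line bundles then fail to push forward to vector
bundles.

Chen and Ng\^o found the remedy for a smooth surface $X$. A Higgs field on a
vector bundle of rank $n$ is locally a pair of commuting matrices. Their joint
eigenvalues form a $0$-cycle of length $n$ in each cotangent space, and this
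family of cycles is called the spectral datum. Let $a$ be a spectral datum that
is generically multiplicity free, and let $p_a:Y_a\to X$ be its spectral cover.
The main theorem of \cite{CN1} says that $Y_a$ has a canonical finite
Cohen-Macaulayfication $\tilde Y_a$, and that the Higgs bundles with spectral
datum $a$ are the maximal Cohen-Macaulay sheaves of generic rank one on
$\tilde Y_a$. It appears as \cite[Propositions 4.2 and 4.3]{CN1}, and was
published in \cite[Section 7]{CN2}. We reprove it in full as propositions
\ref{surface} and \ref{fiber} below.

Our proof rests on two formulas. Put $A=p_{a*}\cO_{Y_a}$. Although $A$ may not be
a vector bundle, its dual $D=A^\vee$ always is, and it is a Higgs bundle with
spectral datum $a$. If $E$ is any Higgs bundle with that datum, then
\[
\tilde Y_a=\Spec_X\cEnd_A(D)
\qquad\text{and}\qquad
E=\cHom_A(E^\vee,D).
\]
We take the first formula as the definition of $\tilde Y_a$. The second is an
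instance of the adjunction between tensor product and Hom, and it makes $E$ a
sheaf on $\tilde Y_a$: endomorphisms of $D$ act on maps into $D$ by composition.

The proof in \cite{CN1} begins by computing all fibers of the universal spectral
cover and establishing a generalized Cayley-Hamilton theorem. It then lifts $a$
to a relative Hilbert scheme in codimension one, extends the resulting cover by
Serre's theorem on vector bundles, compares it with $A$ modulo torsion at the
points of height one, and applies Serre's theorem again to extend its action on
$E$. Chen and Ng\^o point out that removing torsion can replace the Hilbert
scheme. This variant is the simplest earlier proof we know, and it already
implies that the algebra of $\tilde Y_a$ is the reflexive hull of $A$. In the
present proof neither the algebra nor its action has to be extended across
codimension two, as both are defined on all of $X$ from the start. We need only
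the multiplicity free fibers of $Y_a$ and the Cayley-Hamilton theorem for one
matrix. The argument also applies as it stands to families over any base, and in
any characteristic.

Among later works, Song and Sun \cite{SS} use the theorem to show that every
spectral datum on a projective surface comes from a Higgs bundle. He and Liu
\cite{HL} treat rank two in all dimensions. He, Liu and Zhang
\cite[Section 2.4]{HLZ} prove the correspondence for a given normal cover
embedded in codimension one, again by extension across codimension two.
Normalizing $Y_a$, as in \cite[Section 3]{PW} and \cite[Section 3]{SWX}, shows
quickly that the fiber is not empty, but in general yields only a part of it.

The algebra that we use is classical. The sheaf $D$ is a relative canonical
module, and the description of the $S_2$-ification of a ring as the endomorphism
ring of its canonical module goes back to Aoyama \cite{Aoyama} and
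Hochster-Huneke \cite{HH}. Schenzel \cite{Schenzel} applied it to finite
Macaulayfications; for the accompanying duality of $S_2$ sheaves see
\cite{Hartshorne}. Lemma \ref{duality} is an elementary case of this theory,
which we prove directly. The idea that the centralizer of one distinguished
Higgs field should act on a whole Hitchin fiber is that of the regular
centralizer for curves \cite{Ngo}. Our contribution is to notice that these
ideas give the theorem with very little geometry.

Section 2 contains the definitions. In section 3 we express the condition of
having spectral datum $a$ in terms of $A$-modules, and in section 4 we prove the
theorem.

We work over an algebraically closed field $k$ of arbitrary characteristic, and
$X$ is a smooth connected surface over $k$, not necessarily projective. For a
$k$-scheme $S$ we write $X_S=X\times S$, and a subscript $S$ on a sheaf denotes
its pullback to $X_S$. For a sheaf $M$ on $X$ or $X_S$ we write
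$M^\vee=\cHom_{\cO}(M,\cO)$.

\section{Spectral data and norms}

Local computations will take place on an open subset $\Spec R\subset X$ over
which $\Omega^1_X$ has a basis $\xi_1,\xi_2$. If $t_1,t_2$ is the dual basis, the
cotangent bundle $\rT^*_X$ is given there by $\Spec R[t_1,t_2]$, and its
tautological form is
\[
\lambda=t_1\xi_1+t_2\xi_2 .
\]
We regard $\xi_1,\xi_2$ as commuting variables, so that cotangent vectors are
linear forms in them and sections of $\Sym^i\Omega^1_X$ are forms of degree $i$.

A Higgs field on a vector bundle $E$ over $X_S$ is a linear map
$\theta:E\to E\otimes_{\cO_X}\Omega^1_X$, locally
$\theta=\theta_1\xi_1+\theta_2\xi_2$, such that $\theta_1$ and $\theta_2$
commute. This amounts to an action on $E$ of the algebra of functions on
$\rT^*_X$, in which a polynomial $f(t_1,t_2)$ acts by
$f(\theta)=f(\theta_1,\theta_2)$.

The scheme $\Chow_n(\rT^*_X/X)$ is the $n$-th symmetric power of $\rT^*_X$ over
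$X$, locally the spectrum of $(R[t_1,t_2]^{\otimes n})^{\fS_n}$. A point $a$ with
values in an $R$-algebra $C$ has a norm
\[
N_a(f)=a(f^{\otimes n}),
\]
defined for polynomials $f(t_1,t_2)$ with coefficients in any $C$-algebra. The
norm determines $a$: when $f$ has indeterminate coefficients, the coefficients of
$f^{\otimes n}$ are orbit sums of monomials, and such sums span the invariants.
If $a$ is the cycle $[v_1,\ldots,v_n]$ of $n$ cotangent vectors, as every
geometric point is, then $N_a(f)=\prod_i f(v_i)$.

The \emph{spectral datum} of a Higgs bundle $(E,\theta)$ of rank $n$ is by
definition the point $a:X_S\to\Chow_n(\rT^*_X/X)$ such that
\begin{equation}\label{norm}
N_a(f)=\det f(\theta)\quad\text{for all } f.
\end{equation}
This is the construction of \cite[6.3.1]{Deligne} and \cite[9.3]{BLR} used in
\cite{CN1,CN2}. Simultaneous triangularization shows that its value at a
geometric point is the cycle of joint eigenvalues of $\theta_1,\theta_2$.

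Let $\cA^\heartsuit_X$ be the set of sections $a:X\to\Chow_n(\rT^*_X/X)$ for
which the open subset $X'\subset X$, where the cycle consists of $n$ distinct
points, is not empty. We fix $a\in\cA^\heartsuit_X$ from now on. The fiber
$\Higgs_{X,a}$ is the stack whose $S$-points are the Higgs bundles of rank $n$
over $X_S$ whose spectral datum is the pullback of $a$. The characteristic
polynomial of $a$ is
\[
P_a(z)=N_a(z-\lambda)=z^n-a_1z^{n-1}+\cdots+(-1)^na_n,
\qquad a_i\in\rH^0(X,\Sym^i\Omega^1_X).
\]

\section{The spectral cover}

The spectral cover $p_a:Y_a\to X$ is the closed subscheme of $\rT^*_X$ with
equation $P_a(\lambda)=0$. Thus $A=p_{a*}\cO_{Y_a}$ is locally the quotient of
$R[t_1,t_2]$ by the $n+1$ coefficients of $P_a(\lambda)$, viewed as a form in
$\xi_1,\xi_2$.

\begin{lemma}\label{cover}
The sheaf $A$ is coherent. If $x$ is a geometric point of $X$ and
$a(x)=[v_1,\ldots,v_n]$, the points of the fiber of $Y_a$ over $x$ are the $v_i$.
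This fiber is reduced if $x$ lies in $X'$. In particular, $A$ is locally free of
rank $n$ over $X'$.
\end{lemma}

\begin{proof}
The coefficient of $\xi_j^n$ in $P_a(\lambda)$ is a monic polynomial in $R[t_j]$,
so $A$ is coherent. The fiber over $x$ has equation $\prod_i(\lambda-v_i)=0$, and
its points are the $v_i$ because a polynomial ring over a field is a domain.
Suppose that the $v_i$ are distinct, and let $C$ be the local ring of the fiber
at $v_i$. For $j\neq i$, one coefficient of the linear form $\lambda-v_j$ is a
unit of $C$, so this form is not a zero divisor in $C[\xi_1,\xi_2]$. Cancelling
these factors leaves $\lambda=v_i$, which says that the maximal ideal of $C$ is
zero. Hence $A$ has constant fiber dimension $n$ on the reduced scheme $X'$, and
is locally free there.
\end{proof}

Let $K$ be an algebraic closure of the function field of $X$, and put
$S_K=\Spec K\times S$. The morphism $S_K\to X_S$ is schematically dominant, since
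$R\otimes_k\Lambda\to K\otimes_k\Lambda$ is injective for every $k$-algebra
$\Lambda$. Equality of two sections of a vector bundle, or of any scheme affine
over $X_S$, can therefore be tested on $S_K$, and a fortiori on $X'\times S$.

Write $a=[v_1,\ldots,v_n]$ over $K$, so that $A\otimes K=K^n$ by lemma
\ref{cover}. If a vector bundle $E$ over $X_S$ is an $A_S$-module, its pullback
to $S_K$ splits accordingly as a sum of vector bundles
$E_1\oplus\cdots\oplus E_n$, where $f$ acts on $E_i$ by the scalar $f(v_i)$. The
rank $r_i$ of $E_i$ is locally constant, and on $S_K$ we have
\begin{equation}\label{det}
\det f(\theta)=\prod_{i=1}^n f(v_i)^{r_i}.
\end{equation}
We say that $E$ has \emph{generic rank one} if all the $r_i$ are identically $1$.
This is the usual notion: it says that for every $s\in S$, the sheaf $E_s$ has
rank one at each point of $Y_a\times s$ above the generic point of $X\times s$.

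\begin{lemma}\label{datum}
For a vector bundle $E$ over $X_S$ with a Higgs field $\theta$, the following are
equivalent:
\begin{enumerate}
\item $E$ has rank $n$ and spectral datum $a$;
\item $\det(z-\theta)=P_a(z)$;
\item $\theta$ makes $E$ an $A_S$-module of generic rank one.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $f=z-\lambda$ in \eqref{norm} shows that (1) implies (2).

Assume (2). The Cayley-Hamilton theorem for the matrix
$\theta_1\xi_1+\theta_2\xi_2$, with entries in $\cO_{X_S}[\xi_1,\xi_2]$, gives
$P_a(\theta_1\xi_1+\theta_2\xi_2)=0$. Comparing coefficients in $\xi_1,\xi_2$, we
see that the equations of $Y_a$ annihilate $E$, so $E$ is an $A_S$-module. By
\eqref{det} we have $\prod_i(z-v_i)^{r_i}=\prod_i(z-v_i)$ at every point of
$S_K$. As the $v_i$ are distinct, all $r_i$ equal $1$.

Assume (3). Then $E$ has rank $n$, and \eqref{det} shows that its spectral datum
agrees with $a$ on $S_K$, hence on $X_S$.
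\end{proof}

The equivalence of (1) and (2) shows that $\Higgs_{X,a}$ is also the fiber over
$(a_1,\ldots,a_n)$ of the Hitchin map, which sends a Higgs bundle to the
coefficients of its characteristic polynomial.

\section{Spectral surfaces as centralizers}

We recall the standard description of Cohen-Macaulay sheaves. A finite module
over a regular local ring is free if a regular system of parameters is a regular
sequence on it, and depth is unchanged under finite morphisms
\cite[Chapter IV]{Serre}. Together with the fiberwise criterion for flatness
\cite[11.3.10]{EGA}, this gives the following.
\begin{itemize}
\item[(CM)] Let $q:Y\to X$ be finite and flat. A finitely presented sheaf $F$ on
$Y\times S$ is a family of maximal Cohen-Macaulay sheaves, that is, flat over $S$
with maximal Cohen-Macaulay fibers, if and only if its direct image on $X_S$ is a
vector bundle. In particular, $Y$ is Cohen-Macaulay.
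\end{itemize}

The dual of an $A$-module is again an $A$-module, by transposition. We put
\[
D=A^\vee,\qquad B=\cEnd_A(D).
\]
The action of $A$ on $D$ is a homomorphism of $\cO_X$-algebras $A\to B$.

\begin{lemma}\label{duality}
The algebra $B$ has the following properties.
\begin{enumerate}
\item It is commutative and locally free of rank $n$. The map $A\to B$ is an
isomorphism over $X'$, and is surjective outside a finite set.
\item Every $A_S$-module structure on a vector bundle over $X_S$ extends uniquely
to a $B_S$-module structure, and all $A_S$-linear maps between such bundles are
$B_S$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A$ is coherent and $X_S$ is flat over $X$, we have $D_S=(A_S)^\vee$. For
every $A_S$-module $M$ there is therefore a natural $A_S$-linear isomorphism
\begin{equation}\label{adjunction}
M^\vee\simeq\cHom_{A_S}(M,D_S).
\end{equation}
It sends a linear form $\ell$ to the map
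$m\mapsto(\alpha\mapsto\ell(\alpha m))$, and its inverse is evaluation at
$\alpha=1$.

(1) Take $S=\Spec k$ and $M=D$. Then \eqref{adjunction} identifies $B$ with
$A^{\vee\vee}$, and $A\to B$ with the biduality map.

The dual of any coherent sheaf $G$ on $X$ is locally free. Indeed, let $u,w$ be
regular parameters at a closed point $x$. Multiplication by $u$ is injective on
$G^\vee_x=\Hom(G_x,\cO_{X,x})$, and its cokernel embeds in
$\Hom(G_x,\cO_{X,x}/u)$, on which $w$ is injective. So $u,w$ is a regular
sequence on $G^\vee_x$. In particular, $D$ and $B$ are vector bundles.

The biduality map is an isomorphism over $X'$, where $A$ is locally free. Hence
$B$ is commutative of rank $n$ over $X'$, and so everywhere. At a point of
codimension one, the stalk of $A$ is a finite module over a discrete valuation
ring. It is the sum of a free module and a torsion module, so it maps onto its
bidual. The cokernel of $A\to B$ thus has finite support.

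(2) Let $E$ be a vector bundle with an $A_S$-module structure. Taking $M=E^\vee$
in \eqref{adjunction} gives
\[
E\simeq\cHom_{A_S}(E^\vee,D_S).
\]
The algebra $B_S$ acts on the right-hand side through $D_S$. This action extends
that of $A_S$ and is functorial in $E$. Any two extensions agree on $X'\times S$,
where $A_S=B_S$, and hence are equal.
\end{proof}

By lemma \ref{datum}, the vector bundle $D$ is a point of $\Higgs_{X,a}$, and $B$
is the centralizer of its Higgs field. We define
\[
\tilde Y_a=\Spec_X B,
\]
with its projection $\tilde p_a:\tilde Y_a\to X$ and the morphism
$\iota_a:\tilde Y_a\to Y_a\subset\rT^*_X$ given by $A\to B$.

\begin{proposition}\label{surface}
Let $a\in\cA^\heartsuit_X$. Up to a unique isomorphism, $(\tilde Y_a,\iota_a)$ is
the only finite flat cover of $X$ of degree $n$, with an $X$-morphism to
$\rT^*_X$, that satisfies the following condition: over the complement $U$ of
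some finite subset of $X$, the morphism is a closed embedding whose fiber at each
$x\in U(k)$ has associated cycle $a(x)$.

Moreover, $\tilde Y_a\to Y_a$ is a finite Cohen-Macaulayfication: $\tilde Y_a$ is
Cohen-Macaulay, and the morphism is finite, surjective, and an isomorphism over
$X'$.
\end{proposition}

\begin{proof}
By lemma \ref{duality}(1), $\tilde Y_a$ is finite flat of degree $n$ over $X$,
hence Cohen-Macaulay. By the same statement, the finite morphism
$\tilde Y_a\to Y_a$ is an isomorphism over $X'$ and a closed embedding outside a
finite subset of $X$. As an $A$-module, $B$ has generic rank one, so its spectral
datum is $a$ by lemma \ref{datum}. In other words, the cycle of the fiber of
$\tilde Y_a$ at any $x\in X(k)$ pushes forward to $a(x)$. This proves the
condition on cycles and, by lemma \ref{cover}, the surjectivity.

Let $\Spec_X B'$ be another cover satisfying the condition, over an open subset
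$U$. Its morphism to $\rT^*_X$ makes $B'$ a Higgs bundle, whose spectral datum
agrees with $a$ on $U(k)$ and so equals $a$. By lemma \ref{datum}, $B'$ is an
$A$-algebra, and by lemma \ref{duality}(2) it is a $B$-module. The linear map
$\phi:B\to B'$ given by $b\mapsto b\cdot 1$ extends $A\to B'$. Since $A=B$ over
$X'$, it is the only such extension, and it is multiplicative. Over $U$ it is a
surjection between vector bundles of rank $n$, so $\det\phi$ has at most finitely
many zeros. A section of a line bundle on a surface has no isolated zeros, so
$\phi$ is an isomorphism.
\end{proof}

\begin{proposition}\label{fiber}
Let $a\in\cA^\heartsuit_X$. Direct image under $\tilde p_a$ is an isomorphism
from the stack of maximal Cohen-Macaulay sheaves of generic rank one on
$\tilde Y_a$ to $\Higgs_{X,a}$. In particular, $\Higgs_{X,a}$ is not empty. It
contains the Picard stack $\cP_a$ of $\tilde Y_a$, and carries an action of
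$\cP_a$ extending the translation action.
\end{proposition}

\begin{proof}
By (CM), direct image identifies families of maximal Cohen-Macaulay sheaves on
$\tilde Y_a\times S$ with $B_S$-modules that are vector bundles over $X_S$. By
lemma \ref{duality}(2), restriction of scalars identifies the category of these
with the category of $A_S$-modules that are vector bundles over $X_S$. Generic
ranks are unchanged, because $A=B$ over $X'$ and, by flatness, every generic
point of $\tilde Y_a$ lies above that of $X$. By lemma \ref{datum}, the objects
of generic rank one are exactly the $S$-points of $\Higgs_{X,a}$. Direct image
under a finite morphism commutes with base change in $S$, so we have an
isomorphism of stacks.

Finally, the structure sheaf of $\tilde Y_a\times S$ is a family of maximal
Cohen-Macaulay sheaves of generic rank one, and tensoring with a line bundle
preserves such families. This gives the inclusion of $\cP_a$ and its action.
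\end{proof}

\begin{example}
Let $n=2$ and $a=[0,\omega]$, where $\omega$ is a nonzero $1$-form. Let $J$ be
the ideal of the zero scheme of $\omega$, and write $J^{\vee\vee}=\cO_X(-Z)$, so
that $Z$ is the divisorial part of that scheme. Modulo torsion, $A$ is the
algebra of pairs of functions that are congruent modulo $J$, which as a module is
$\cO_X\oplus J$. Hence $D\simeq\cO_X\oplus\cO_X(Z)$, and $B$ is the algebra of
pairs of functions that agree on $Z$. The surface $\tilde Y_a$ consists of two
copies of $X$ glued along $Z$. They are disjoint above an isolated zero of
$\omega$, so $\iota_a$ is not an embedding there.
\end{example}

\begin{remark}
The only essential use of $\dim X=2$ was to show that duals are locally free.
Some restriction on the dimension is necessary: He, Liu and Zhang \cite{HLZ}
construct, in each dimension at least nine, a complex projective manifold with a
generically multiplicity free spectral datum whose fiber is empty.
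\end{remark}

\end{document}
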